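# Closures and PTL-separability for all multiplicative BQOs on words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study downward closures and separability by piecewise testable languages (PTLs) for arbitrary multiplicative better-quasi-orderings (BQOs) on words. Our first main result is that for every such ordering, both problems reduce to a single unboundedness problem, provided that closures of regular languages are computable. Decidability of this problem is also necessary, and it holds for higher-order pushdown automata. The proof yields a new characterization of regular cost functions: up to equivalence, they are exactly the functions that are monotone for some multiplicative BQO. Our second main result concerns the subword ordering. We show that PTL-separability of context-free languages is Ackermann-complete.

## 1. Introduction

Many questions about an infinite-state system can be answered on a regular overapproximation of its language. Well-quasi-orderings (WQOs) are a general source of such approximations. Ehrenfeucht, Haussler, and Rozenberg [10] proved that if a WQO on words is compatible with concatenation, then all its downward closed sets are regular. Their theorem gives no way to construct the automata. We ask when this is possible, and at what cost.

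**Downward closures.** For the subword ordering, the answer is known. In a full trio, closures are computable exactly when the *simultaneous unboundedness problem* (SUP) is decidable [24]. This applies to higher-order pushdown automata [15] and recursion schemes [6]. For indexed languages, Mandel, Mascle, and Zetzsche [18] recently obtained a tight triply exponential bound.

Other orderings have been treated one family at a time. Zetzsche [25] extended the SUP criterion to *parameterized WQOs*, which are built from the subword ordering by transducers and conjunctions. Anand and Zetzsche [3] computed closures of context-free languages for the priority ordering and left the case of higher-order pushdown automata open. Their result was extended to amalgamation systems in [2]. All these arguments use the particular shape of the ordering.

**Separability.** Each WQO also provides a class of separators, namely the Boolean combinations of its upward closed sets. These are its *piecewise testable languages*. For the subword ordering, separability by PTL is decidable in polynomial time for regular languages [8, 20]. It is decidable in every full trio with decidable SUP [9], and the same holds for parameterized WQOs [25]. These last procedures interleave two unbounded searches and give no complexity bound, even for context-free languages.

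**Contribution.** We show that the shape of the ordering is irrelevant. Let $\preceq$ be any multiplicative *better*-quasi-ordering for which closures of regular languages are computable. Then closures and PTL-separability reduce to one problem that does not depend on $\preceq$, the *iterated unboundedness problem* (IUP). Decidability of the IUP characterizes the full trios in which all these tasks are solvable. Higher-order pushdown languages are among them, which in particular settles the case left open in [3].

The reason is a quantitative version of the theorem of [10]: every function that is monotone for a multiplicative BQO is a regular cost function in the sense of Colcombet [7]. Up to equivalence, the converse holds too. The statement fails for multiplicative WQOs in general.

Finally, we determine the complexity of the classical separability problem. For the subword ordering, PTL-separability is Ackermann-complete, both for context-free and for indexed languages.

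We use ideals as in [13, 25]. Finite monoids with a stabilization operation, and their factorization trees, come from work on limitedness [7, 17, 22]. Toruńczyk [23] characterized regular cost functions by congruences of finite index that respect $\omega$-powers. The new steps are Propositions 5.1 and 5.4, which obtain such a finite monoid, and show that it is accurate, from the BQO property alone.

## 2. Preliminaries

A quasi-ordering is a *WQO* if every infinite sequence has an infinite ascending subsequence. We write ${\downarrow}X$ for the downward closure of $X$. An *ideal* is a non-empty, downward closed, directed set. We use the following standard facts about WQOs.

- Every upward closed set is generated by finitely many elements. Hence there is no infinite strictly increasing chain of upward closed sets, and no infinite strictly decreasing chain of downward closed sets.
- Every downward closed set is a finite union of ideals.
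- An ideal included in a finite union of downward closed sets is included in one of them.

*BQOs* are a subclass of the WQOs, introduced by Nash-Williams [19]. We do not need their definition. Finite sets and $(\mathbb N,\le)$ are BQOs. The class is closed under finite products and disjoint unions, pulling back along a map, adding comparabilities, taking finite sequences with the subsequence embedding, and taking subsets with $X\le Y$ iff $X\subseteq{\downarrow}Y$. In particular, *the ideals of a BQO form a WQO under inclusion*. This is the only way in which our proofs use the assumption that a given WQO is a BQO.

An ordering on $\Sigma^*$ is *multiplicative* if $u\preceq v$ implies $xuy\preceq xvy$. The subword ordering is denoted by $\preccurlyeq$. A *$\preceq$-PTL* is a Boolean combination of upward closed sets. It *separates* $K$ and $L$ if it includes $K$ and is disjoint from $L$.

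**Lemma 2.1.** *For a WQO $\preceq$ and languages $K,L$, the following are equivalent:*

1. *No $\preceq$-PTL separates $K$ and $L$.*
2. *Some ideal $I$ satisfies $I={\downarrow}(K\cap I)={\downarrow}(L\cap I)$.*
3. *There is a* zigzag: *an infinite chain $w_1\preceq w_2\preceq\cdots$ whose members lie alternately in $K$ and in $L$.*

The equivalence of (1) and (2) is from [13]; for (3), see also [8]. Inside an ideal as in (2), a zigzag can be built step by step. Conversely, the downward closure of a zigzag is such an ideal.

A *full trio* is a class of finitely represented languages that contains a non-empty language and is effectively closed under rational transductions. It contains all regular languages and is effectively closed under intersection with them.

## 3. Multiplicative BQOs and main results

We call a multiplicative BQO *effective* if it comes with an algorithm that computes a finite automaton for ${\downarrow}R$ from one for $R$. This is necessary if closures are to be computable in any full trio.

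**Examples.** All parameterized WQOs are BQOs. The multiplicative ones, including the subword ordering, are effective by [25].

Next, give each letter a priority in $\mathbb N$. In the *priority ordering* [3, 14], a word $x_1\cdots x_r$ lies below $z_1x_1\cdots z_rx_r$ if no letter of $z_i$ has higher priority than the letter $x_i$. This ordering is multiplicative. It is effective because it is a rational relation. To see that it is a BQO, write words as $u_0t_1u_1\cdots t_ru_r$, where the $t_i$ are the letters of top priority. For one word to lie below another, it suffices to compare the parts $u_0$, compare the pairs $(t_r,u_r)$, and embed the remaining pairs as a subsequence. Induction on the number of priorities now applies.

There are many other multiplicative BQOs. Given a morphism from $\Sigma^*$ into matrices over $\mathbb N$, or over the min-plus or max-plus semiring on $\mathbb N$, one can compare words entrywise. One can also add an arbitrary set of rewriting rules to any multiplicative BQO. Comparing $|w|_a+\lambda|w|_b$ for real $\lambda>0$ already gives uncountably many examples.

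**Iterated unboundedness.** A function $f\colon\Sigma^*\to\mathbb N\cup\{\infty\}$ is *unbounded on $L$* if for every $n$, some $w\in L$ has $f(w)\ge n$. Let $\Delta_k=\{a_1,b_1,\dots,a_k,b_k\}$. For $w\in\Delta_k^*$, let $\operatorname{gap}(w)$ be the least number of letters $a_i$ between two consecutive occurrences of $b_i$, taken over all $i$. It is $\infty$ if no $b_i$ occurs twice. The *IUP* for a class $\mathcal C$ is the following problem.

> **Given** A number $k$ and a language $L\subseteq\Delta_k^*$ from $\mathcal C$.
>
> **Question** Is $\operatorname{gap}$ unbounded on $L$?

The SUP is the special case of languages $b_1\cdots b_k\,L\,b_1\cdots b_k$ with $L\subseteq a_1^*\cdots a_k^*$.

The IUP has an ordering of its own. For $w\in\Delta_k^*$, let $\tau_i(w)=\min(|w|_{b_i},2)$. Let $x_i(w)$ and $z_i(w)$ count the $a_i$ before the first and after the last $b_i$; both equal $|w|_{a_i}$ if there is no $b_i$. Let $y_i(w)$ be the least number of $a_i$ between consecutive $b_i$, or $0$ if $\tau_i(w)<2$. We write $u\sqsubseteq_k v$ if all $\tau_i$ agree on $u$ and $v$, and each $x_i,y_i,z_i$ is at least as large on $v$ as on $u$.

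**Lemma 3.1.** *The orderings $\sqsubseteq_k$ are effective multiplicative BQOs, uniformly in $k$. The function $\operatorname{gap}$ is monotone for $\sqsubseteq_k$.*

The proof is in Appendix A.

**Main result.** In the following theorem, the ordering is part of the input.

**Theorem 3.2.** *Let $\mathcal C$ be a full trio. The following conditions are equivalent:*

1. *The IUP is decidable for $\mathcal C$.*
2. *Given an effective multiplicative BQO $\preceq$ and $L\in\mathcal C$, one can compute a finite automaton for ${\downarrow}L$.*
3. *Given an effective multiplicative BQO $\preceq$ and $K,L\in\mathcal C$, one can decide whether a $\preceq$-PTL separates $K$ and $L$.*

Proposition 4.5 derives condition (1) for higher-order pushdown automata from a result of Barozzini, Clemente, Colcombet, and Parys [4].

**Corollary 3.3.** *For every effective multiplicative BQO, closures are computable and PTL-separability is decidable for higher-order pushdown automata of all orders. This holds in particular for the priority ordering.*

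**Regular cost functions.** We write $f\approx g$ if $f$ and $g$ are unbounded on the same languages. Consider a finite automaton $\mathcal T$ over $\Sigma$ whose edges, initial states, and final states also output words over $\Delta_k$. Let $f_{\mathcal T}(w)$ be the supremum of $\operatorname{gap}(v)$ over the outputs $v$ of accepting runs on $w$, with $\sup\emptyset=0$. This is an S-automaton [7] in different notation: $a_i$ increments counter $i$, and $b_i$ checks and resets it. (The first $b_i$ only resets. Other unchecked resets can be avoided by guessing which increments will be checked.) A function $f$ is a *regular cost function* if $f\approx f_{\mathcal T}$ for some $\mathcal T$.

**Theorem 3.4.** *A function $f\colon\Sigma^*\to\mathbb N\cup\{\infty\}$ is a regular cost function if and only if $f\approx g$ for a function $g$ that is monotone for some multiplicative BQO.*

No effectiveness is assumed here. The next proposition, proved in Appendix B, explains the hypotheses of the two theorems.

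**Proposition 3.5.** *(a) There is a full trio with decidable SUP and undecidable IUP. (b) There is a multiplicative WQO with a monotone function that is not a regular cost function.*

**Complexity.** Our second main result refers to the class $\mathbf F_\omega$ of Ackermannian problems, with primitive recursive reductions [21].

**Theorem 3.6.** *Separability by $\preccurlyeq$-PTL is Ackermann-complete for context-free languages and for indexed languages. The lower bound holds even if one language is deterministic context-free and the other is a deterministic one-counter language. For each fixed alphabet, the problem is primitive recursive.*

## 4. Algorithms for closures and separability

In this section, we introduce finite certificates for the inclusion of an ideal in ${\downarrow}L$. We prove that they are sound and derive Theorems 3.2 and 3.4 from their completeness. Completeness is shown in Section 5. Fix a multiplicative BQO $\preceq$ on $\Sigma^*$.

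**The monoid of ideals.** Let $S$ be the set of ideals, and write $\le$ for inclusion. The product $st$ of two ideals is the downward closure of their concatenation. By multiplicativity, this makes $S$ an ordered monoid with unit ${\downarrow}\varepsilon$, and $w\mapsto{\downarrow}w$ is a morphism. The union of an ascending chain of ideals is an ideal, and products distribute over such unions. Recall that $(S,\le)$ is a WQO.

A number $p\ge1$ is *good* for $s\in S$ if $s^p\le s^{2p}$. There are $1\le i<j$ with $s^i\le s^j$, and then $i(j-i)$ is good. Multiples of good numbers are good, so finitely many elements always have a common good number. For good $p$, put
$$s^\omega=\bigcup_{k\ge1}s^{kp}.$$
This ideal does not depend on $p$, and $s\mapsto s^\omega$ is monotone. If $p$ is good for $s$, $st$, and $ts$, then
$$s^p\le s^\omega=s^ps^\omega=s^\omega s^p=s^\omega s^\omega=(s^\omega)^\omega,\tag{1}$$
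$$(st)^\omega=s\,(ts)^\omega(ts)^{p-1}\,t.\tag{2}$$
Both follow by distributing over the defining unions.

The *quotients* of $U\subseteq S$ are the sets $\{s\mid xsy\in U\}$ for $x,y\in S$. The next lemma applies the argument of [10] to $S$.

**Lemma 4.1.** *An upward closed set $U\subseteq S$ has finitely many quotients.*

*Proof.* The quotients are upward closed and grow with $(x,y)$. If infinitely many pairs had distinct quotients, an ascending subsequence of these pairs would give a strictly increasing chain of upward closed sets. ∎

**Trees.** A *$\sharp$-monoid* is a finite monoid $M$ with a map $e\mapsto e^\sharp$ from idempotents to idempotents such that $ee^\sharp=e^\sharp e=e^\sharp$. A *tree* over a sequence $m_1,\dots,m_r\in M$ is an ordered tree labeled in $M$ whose leaves carry this sequence. Each inner node has at least two children and is of one of two kinds.

- A *product node* is labeled with the product of the labels of its children.
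- The children of a *sharp node* all carry the same idempotent $e$, and its label is $e^\sharp$.

The *value* of a tree is its root label. Its *breadth* is the least number of children of a sharp node, or $\infty$ if there is no sharp node. Given a morphism $\alpha\colon\Sigma^*\to M$, a tree *for a word* is a tree over the images of its letters. The tree for $\varepsilon$ is a single leaf labeled $1$.

An *interpretation* of $(M,\sharp,\alpha)$ is a family of sets $U_m\subseteq S$, for $m\in M$, such that

- ${\downarrow}x\in U_{\alpha(x)}$ for $x\in\Sigma\cup\{\varepsilon\}$,
- $U_mU_{m'}\subseteq U_{mm'}$, and
- $s\in U_e$ implies $s^\omega\in U_{e^\sharp}$ for idempotent $e$.

**Lemma 4.2.** *Fix an interpretation and a downward closed $D\subseteq\Sigma^*$. There is an $n$ with the following property. If some $w\in D$ has a tree of value $m$ and breadth at least $n$, then some ideal in $U_m$ is included in $D$.*

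*Proof.* Write $s\equiv t$ if $xsy\subseteq D\Leftrightarrow xty\subseteq D$ for all $x,y\in S$. By Lemma 4.1, applied to $\{s\mid s\not\subseteq D\}$, this congruence has finite index $n$. We show by induction on the tree: if any word $w$ has a tree of value $m$ and breadth at least $n$, then ${\downarrow}w\equiv s$ for some $s\in U_m$. For $w\in D$, this gives $s\subseteq D$.

Leaves and product nodes are immediate. At a sharp node, induction gives ${\downarrow}w\equiv s_1\cdots s_r$ with $r\ge n$ and all $s_i\in U_e$. Two of the $r+1$ prefixes of this product are congruent. Hence the product splits as $xgy$ with $xg\equiv x$, $g\in U_e$, and $x,y\in U_e\cup U_1$. All $xg^ky$ are congruent to ${\downarrow}w$. A union is included in $D$ exactly when all its members are, so $xg^\omega y\equiv{\downarrow}w$ as well. Finally, $xg^\omega y\in U_{e^\sharp}$. ∎

**Certificates.** Let $U\subseteq S$ be upward closed. A *certificate for $U$* consists of a triple $(M,\sharp,\alpha)$, an interpretation by upward closed sets, a number $h$, and a set $F\subseteq M$ with $U_m\subseteq U$ for all $m\in F$. Its *cost* $c(w)$ is the supremum of the breadths of the trees for $w$ that have height at most $h$ and value in $F$.

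**Lemma 4.3.** *From a certificate for $U$, one can construct an S-automaton $\mathcal T$ with $f_{\mathcal T}=c$. If $c$ is unbounded on $L$, then some ideal in $U$ is included in ${\downarrow}L$.*

*Proof.* The automaton guesses a tree while reading $w$. For each of the at most $h$ inner nodes on the current branch, it stores the kind of the node and the product, or common label, of its completed children. It first outputs $b_1\cdots b_h$. For a sharp node on level $i\in[1,h]$, it outputs $a_i$ after each child and $b_i$ when the node ends. The gap of the output is the breadth of the tree.

The second claim is Lemma 4.2 with $D={\downarrow}L$. ∎

Let $\Omega$ be the least submonoid of $S$ that contains ${\downarrow}x$ for each $x\in\Sigma$ and is closed under $s\mapsto s^\omega$.

**Theorem 4.4.** *For every multiplicative BQO, the following hold.*

*(a) $S=\Omega$.*

*(b) Every upward closed $U\subseteq S$ has a certificate such that, for all $L\subseteq\Sigma^*$, its cost is unbounded on $L$ if and only if some ideal in $U$ is included in ${\downarrow}L$.*

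*Proof of Theorem 3.2.* "(1)⇒(2)". Emptiness is decidable in $\mathcal C$: erase all letters and use the IUP. Hence inclusion in a regular language is decidable too.

We represent ideals by finite automata. Since $\preceq$ is effective, products are computable, and a good $p$ for $s$ can be found by search. Then $s^\omega$ is the downward closure of the regular language $(s^p)^+$. By Theorem 4.4(a), we can therefore enumerate $S$.

We represent upward closed subsets of $S$ by finite generating sets. By monotonicity, the conditions on a certificate need only be checked on generators. So we can enumerate all pairs consisting of an ideal $I$ and a certificate for $\{s\mid I\le s\}$.

For each pair, build the automaton $\mathcal T$ of Lemma 4.3. The set of its outputs on $L$ effectively belongs to $\mathcal C$, so the IUP tells us whether the cost is unbounded on $L$. If it is, then $I\subseteq{\downarrow}L$, and we add $I$ to a list. We stop once the union of the list includes $L$. This union is then ${\downarrow}L$. By Theorem 4.4(b), every ideal included in ${\downarrow}L$ is eventually listed. Finitely many of them cover $L$, so the algorithm terminates.

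"(2)⇒(3)". Compute the regular languages
$$D_0=\Sigma^*,\qquad D_{i+1}={\downarrow}(K\cap D_i)\cap{\downarrow}(L\cap D_i).$$
They are downward closed and decreasing, so they reach a fixed point $D$. An ideal as in Lemma 2.1(2) is included in every $D_i$. Conversely, a non-empty $D$ contains a zigzag. Thus $K$ and $L$ are separable if and only if $D=\emptyset$.

"(3)⇒(1)". Given $L\subseteq\Delta_k^*$, let $L_2$ be obtained by doubling every $a_i$, and put
$$L'=\Big(\prod_{i=1}^k b_i(a_ia_i)^*\Big)\,L_2\,\Big(\prod_{i=1}^k(a_ia_i)^*b_i\Big),\qquad K=\prod_{i=1}^k b_ia_i(a_ia_i)^*b_i.$$
Then $\operatorname{gap}$ is unbounded on $L'$ if and only if it is unbounded on $L$. On $K\cup L'$, the ordering $\sqsubseteq_k$ only compares the vectors $(y_1,\dots,y_k)$. Their entries are even on $L'$ and range over all odd values on $K$. If $\operatorname{gap}$ is unbounded on $L'$, there is therefore a zigzag. Conversely, every $y_i$ increases strictly along a zigzag, so $\operatorname{gap}$ is unbounded on $L'$. Lemmas 2.1 and 3.1 complete the reduction. ∎

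*Proof of Theorem 3.4.* Let $g$ be monotone for a multiplicative BQO, and let $U$ be the upward closed set of ideals on which $g$ is unbounded. The function $g$ is unbounded on $L$ if and only if it is unbounded on ${\downarrow}L$. Since ${\downarrow}L$ is a finite union of ideals, this means that ${\downarrow}L$ includes an ideal from $U$. By Theorem 4.4(b) and Lemma 4.3, we have $g\approx f_{\mathcal T}$ for some $\mathcal T$.

Conversely, given $\mathcal T$, let $O_{p,q}(w)$ be the set of outputs of paths that read $w$ from state $p$ to state $q$. Put $u\preceq v$ if, for all $p,q$, each word in $O_{p,q}(u)$ lies $\sqsubseteq_k$-below a word in $O_{p,q}(v)$. This is a BQO by the closure properties in Section 2. It is multiplicative because $O_{p,q}(uv)=\bigcup_rO_{p,r}(u)O_{r,q}(v)$. By Lemma 3.1, $f_{\mathcal T}$ is monotone for it. ∎

**Higher-order pushdown automata.** An *alternating B-automaton* is an alternating parity tree automaton whose transitions may increment and reset counters. It accepts a tree if, for some $n$, Eve can win the acceptance game while keeping all counters at most $n$. It is decidable whether such an automaton accepts the tree generated by a given safe recursion scheme [4].

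**Proposition 4.5.** *The IUP is decidable for higher-order pushdown languages.*

*Proof.* From an automaton for $L\subseteq\Delta_k^*$, one computes a safe scheme that generates its tree of runs [16]. This tree has choice nodes, unary nodes for letters, and accepting leaves. The paths to accepting leaves spell $L$.

In our B-automaton, Adam selects a branch. The state records which indices $i$ are being *watched*; initially none is. On $b_i$, Eve wins at once if $i$ is watched. Otherwise, counter $i$ is reset and $i$ becomes watched. On $a_i$ with $i$ watched, Eve must either increment counter $i$ or stop watching $i$. She loses if an accepting leaf is reached before she has won. All other plays satisfy the parity condition.

If $\operatorname{gap}\le n$ on $L$, Eve wins with bound $n$ by incrementing whenever the counter is below $n$. If she wins with bound $n$, then each word of $L$ has two consecutive $b_i$ with at most $n$ letters $a_i$ between them, for some $i$. So the tree is accepted exactly when $\operatorname{gap}$ is bounded on $L$. ∎

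Since higher-order pushdown languages form a full trio, Corollary 3.3 follows.

## 5. The structure of ideals

We now prove Theorem 4.4. We first construct a finite $\sharp$-monoid from the ordering. Lemma 4.2 says that its trees give lower bounds on ideals. We then show that they also give upper bounds.

**Part I: A finite quotient.** An *$\omega$-quotient* is a monotone surjective morphism $\varphi\colon S\to M$ onto a finite ordered monoid, together with a monotone map $\sharp\colon M\to M$ such that $\varphi(s^\omega)=\varphi(s)^\sharp$. By (1), $M$ is then a $\sharp$-monoid, and each idempotent $e$ satisfies
$$e\le e^\sharp=(e^\sharp)^\sharp.$$
We say that $\varphi$ *recognizes* $U$ if $U=\varphi^{-1}(F)$ for an upward closed $F\subseteq M$.

**Proposition 5.1.** *Any finitely many upward closed subsets of $S$ are recognized by a common $\omega$-quotient.*

*Proof.* Let $\mathcal F_0$ consist of the quotients of the given sets. Obtain $\mathcal F_{k+1}$ from $\mathcal F_k$ by adding all quotients of the sets $\{s\mid s^\omega\in U\}$ for $U\in\mathcal F_k$. By Lemma 4.1, each $\mathcal F_k$ is a finite family of upward closed sets. It is closed under quotients.

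Write $s\le_k t$ if every member of $\mathcal F_k$ that contains $s$ also contains $t$. This preorder is compatible with products and has finitely many classes. Moreover,
$$s\le t\ \Rightarrow\ s\le_{k+1}t\ \Rightarrow\ \big(s\le_k t\text{ and }s^\omega\le_k t^\omega\big).$$
If $\le_{k+1}$ equals $\le_k$ for some $k$, then the quotient of $S$ by this preorder is as required. Suppose that this never happens.

Call $g\in S$ *$i$-stable* if $g^\omega\le_i g^p$ for some good $p$. The inequality then also holds for all multiples of $p$. If $st$ is $i$-stable, then so is $ts$. Indeed, for suitable $p$, equation (2) gives
$$(ts)^\omega=t(st)^\omega(st)^{p-1}s\le_i(ts)^{2p}.$$

*Step 1: for every $k$, there are $g_0,\dots,g_k$ such that $g_i$ is not $i$-stable and $g_i\in Sg_{i+1}^\omega S$ for $i<k$.*

Choose $y\le_k y'$ with $y\not\le_{k+1}y'$. By the definition of $\mathcal F_{k+1}$, there are $u,v\in S$ such that $g_k=uyv$ and $g'=uy'v$ satisfy $g_k^\omega\not\le_k g'^{\,\omega}$. We have $g_k\le_k g'$. If $g_k$ were $k$-stable, a suitable $p$ would give
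$$g_k^\omega\le_k g_k^p\le_k g'^{\,p}\le g'^{\,\omega},$$
which is false. If $k\ge1$, we also have $g_k^\omega\le_{k-1}g'^{\,\omega}$. So we can repeat the argument on level $k-1$ with the pair $g_k^\omega,g'^{\,\omega}$, and continue down to level $0$.

*Step 2: there are $z_0,\dots,z_k$ such that $z_i$ is not $i$-stable and $z_iz_j^\omega=z_i$ for $i<j$.*

We define the $z_i$ by descending induction, maintaining also $g_i^\omega\in Sz_i^\omega S$. Let $z_k=g_k$. Given $z_{i+1}$, put $e=z_{i+1}^\omega$. By Step 1 and the invariant, $g_i=xey$ for some $x,y\in S$. Let $z_i=yxe$.

The elements $g_i$ and $z_i$ are the two products of $xe$ and $y$. Hence $z_i$ is not $i$-stable, and (2) gives the invariant. Clearly $z_ie=z_i$. For $j>i+1$, the equation $z_{i+1}z_j^\omega=z_{i+1}$ and (1) imply $ez_j^\omega=e$. Thus $z_iz_j^\omega=z_i$.

*Step 3: a contradiction.*

Put $e_i=z_i^\omega$. We claim that
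$$e_i\not\le_i e_j\qquad\text{for all }i<j.\tag{3}$$
Otherwise, a good $p$ for $z_i$ would give $e_i=z_i^pe_i\le_i z_i^pe_j=z_i^p$, making $z_i$ $i$-stable.

So there are arbitrarily long sequences satisfying (3). Condition (3) depends only on the $\le_j$-class of each $e_j$, and for each $j$ there are finitely many such classes. By König's lemma, some infinite sequence satisfies (3). It has no $i<j$ with $e_i\le e_j$. This is impossible because $S$ is a WQO. ∎

**Part II: Upper bounds.** Let $n\ge2$. A tree is *$n$-exact* if its product nodes have at most $n$ children and its sharp nodes have more than $n$. The following is a form of Colcombet's factorization theorem [7]. Appendix C derives it from Simon's theorem.

**Lemma 5.2.** *For every $\sharp$-monoid $M$, there is a number $h_M$ such that, for all $n\ge2$, every non-empty sequence over $M$ has an $n$-exact tree of height at most $h_M$.*

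An *$\omega$-subsemigroup* is a subset $P\subseteq S$ closed under products and under $s\mapsto s^\omega$. A set $X\subseteq S$ is *bounded in $P$* if there is a finite $B\subseteq P$ such that each element of $X$ lies below an element of $B$. We call $P$ *tame* if, for each finite $C\subseteq P$, the set of non-empty products of elements of $C$ is bounded in $P$.

Given an $\omega$-quotient $\varphi$, put $P_m=\{s\in P\mid\varphi(s)\le m\}$. For idempotent $e$, the set $P_{e^\sharp}$ is an $\omega$-subsemigroup that includes $P_e$.

**Lemma 5.3.** *Let $P$ be an $\omega$-subsemigroup such that $P_{e^\sharp}$ is tame for every idempotent $e\in\varphi(P)$. Fix a finite $C\subseteq P$ and $n\ge2$. Let $X_{h,m}$ be the set of products $c_1\cdots c_r$, with $c_i\in C$, for which $\varphi(c_1),\dots,\varphi(c_r)$ has an $n$-exact tree of height at most $h$ and value $m$. Then $X_{h,m}$ is bounded in $P_m$.*

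*Proof.* All labels of these trees lie in $\varphi(P)$. We use induction on $h$ and distinguish cases by the root.

A leaf gives an element of $C\cap P_m$. For a product node, there are finitely many possible sequences of child labels. For each of them, we multiply the finite bounds given by induction and use $P_{m'}P_{m''}\subseteq P_{m'm''}$.

For a sharp node whose children carry $e$, induction bounds all children by one finite set $B\subseteq P_e\subseteq P_{e^\sharp}$. The whole product thus lies below a product of elements of $B$. By tameness, these products are bounded in $P_{e^\sharp}=P_m$. ∎

The next proposition plays the role that Brown's lemma [5] plays for locally finite semigroups.

**Proposition 5.4.** *Every $\omega$-subsemigroup $P$ of $S$ is tame.*

*Proof.* We use well-founded induction on the downward closure $D$ of $P$ in the WQO $S$. Let $C\subseteq P$ be finite and non-empty.

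Suppose first that $D$ is directed. Then $C$ has an upper bound $t\in P$, and each product over $C$ lies below a positive power of $t$. Let $p$ be good for $t$. Each such power lies below one of the elements $t^i$ or $t^\omega t^i$ with $1\le i\le p$. These belong to $P$.

Otherwise, $D$ is a finite union of downward closed proper subsets $D_1,\dots,D_r$. By Proposition 5.1, some $\omega$-quotient $\varphi\colon S\to M$ recognizes all the sets $S\setminus D_j$. Let $m=\varphi(s)$ with $s\in P$, and choose $j$ with $s\in D_j$. Then $P_m\subseteq D_j\subsetneq D$.

By induction, $P_{e^\sharp}$ is therefore tame for every idempotent $e\in\varphi(P)$. By Lemma 5.2 with $n=2$, every product over $C$ lies in one of the finitely many sets $X_{h_M,m}$. By Lemma 5.3, these are bounded in $P$. ∎

Hence the tameness hypothesis of Lemma 5.3 always holds.

*Proof of Theorem 4.4.* In both parts, we choose an $\omega$-quotient $\varphi\colon S\to M$ and put $\alpha(w)=\varphi({\downarrow}w)$. We apply Lemma 5.3 with $C=\{{\downarrow}x\mid x\in\Sigma\cup\{\varepsilon\}\}$ and $h=h_M$.

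(a) Let $I\in S$, and let $\varphi$ recognize $\{s\mid s\not\subseteq I\}$. The sets $U_m=\Omega\cap\varphi^{-1}(m)$ form an interpretation. Take $n\ge2$ as in Lemma 4.2 for $D=I$.

Every $w\in I$ has an $n$-exact tree of height at most $h$. By Lemma 4.2, its value $m$ equals $\varphi(s)$ for some $s\subseteq I$. By the choice of $\varphi$, every ideal $t$ with $\varphi(t)\le m$ is then included in $I$. Lemma 5.3 with $P=\Omega$ now covers $I$ by finitely many ideals from $\Omega$, all included in $I$. Since $I$ is an ideal, it equals one of them.

(b) Let $\varphi$ recognize $U$, say $U=\varphi^{-1}(F)$ with $F$ upward closed. The sets $U_m=\{s\mid\varphi(s)\ge m\}$ form an interpretation. Together with $F$ and $h$, they give a certificate for $U$. One direction of the claim is Lemma 4.3.

For the other, suppose that its cost is at most $n$ on $L$, where $n\ge2$. Every $w\in L$ has an $n$-exact tree of height at most $h$. This tree has breadth greater than $n$, so its value $m$ lies outside $F$. Hence no $s$ with $\varphi(s)\le m$ belongs to $U$. Lemma 5.3 with $P=S$ thus covers ${\downarrow}L$ by finitely many ideals outside $U$. Every ideal included in ${\downarrow}L$ is included in one of these, so it lies outside $U$ too. ∎

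## 6. Complexity of separability by PTL

This section proves Theorem 3.6. All closures and ideals now refer to the subword ordering.

### 6.1. Upper bound

Let $d=|\Sigma|$. An *atom* is a set $\{a,\varepsilon\}$, of *weight* $0$, or a set $\Gamma^*$ with $\emptyset\ne\Gamma\subseteq\Sigma$, of weight $|\Gamma|$. We use two facts from [1]. First, the ideals are the finite products of atoms. Second, $A_1\cdots A_m\subseteq B_1\cdots B_n$ holds if and only if there is a non-decreasing map $j$ with $A_i\subseteq B_{j(i)}$ that hits each atom of weight $0$ at most once.

A product is *reduced* if no atom is included in an adjacent atom of positive weight. Deleting such atoms preserves the ideal. The *rank* of a product is $(n_d,\dots,n_0)$, where $n_i$ counts its atoms of weight $i$. A similar measure appears in [12].

**Lemma 6.1.** *If $I\subsetneq J$ are given by reduced products, then the rank of $I$ is lexicographically smaller than that of $J$.*

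*Proof.* The atoms of $I$ mapped to an atom $B$ of $J$ are consecutive. If one of them has the weight of $B$, then it equals $B$. It is then the only one, either because $B$ has weight $0$ or because $I$ is reduced. So each atom of $J$ is either kept or replaced by zero or more atoms of smaller weight. At least one is replaced, since $I\ne J$. ∎

We build a tree of ideals with root $\Sigma^*$. At a node $I$, compute ${\downarrow}(K\cap I)$ and ${\downarrow}(L\cap I)$. If both equal $I$, report inseparability. Otherwise, take one that is smaller than $I$ and write it as a finite union of reduced products. These are the children of $I$. If no node reports inseparability, report separability.

The tree is finite by Lemma 6.1. Suppose $J$ is an ideal as in Lemma 2.1(2). If $J\subseteq I$, then $J$ is included in both closures computed at $I$. So either $I$ reports inseparability or $J$ is included in a child of $I$. Together with Lemma 2.1, this proves correctness.

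For indexed languages, the automata for the closures can be computed in elementary time [18]. Following paths through their strongly connected components gives the decomposition into products, again in elementary time. Hence there is a fixed elementary function $g$ such that, on inputs of size $n$, a node at depth $i$ has size at most $g^i(n)$.

Along a branch, the ranks form a sequence in $\mathbb N^{d+1}$ with no componentwise ascending pair, and their entries obey this bound. By the length function theorem for Dickson's lemma [11], the length of such a sequence is at most Ackermannian in $n+d$, and primitive recursive for fixed $d$. The same bounds follow for the size of the tree and for the running time.

### 6.2. Lower bound

Let $A_0(x)=x+2$ and $A_{j+1}(x)=A_j^x(1)$. It is Ackermann-hard to decide whether a two-counter machine of size $n$, started with zero counters, reaches its final state within $A_n(n)$ steps [21]. We encode such computations as the intersection of two languages, chosen so that every zigzag is eventually constant.

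**Programs.** A *program* denotes a regular set of non-empty words, called *traces*. Letters act on a single counter over $\mathbb N$. Each use of one of the following constructors introduces fresh letters.

- $\mathsf{add}(q)$ has one trace: a single letter that adds $q$.
- $P;Q$ and $P+Q$ denote concatenation and union.
- For $q\ge1$, the program $\mathsf{loop}(q,r,r',P)$ has the traces
$$\beta\,\ell^m\,\zeta\;\rho u_1\cdots\rho u_{m'},$$
where $m,m'\ge0$ and the $u_i$ are traces of $P$. Here $\beta$ subtracts $r$, and $\ell$ subtracts $q$. The letter $\zeta$ tests for zero and then adds $r'$. The letter $\rho$ has no effect.

A trace is *feasible from $x$* if its counter operations can be executed from the value $x$. It is *balanced* if $m=m'$ in every loop occurrence within it. Thus a balanced feasible trace of $\mathsf{loop}(q,r,r',P)$ starts from a value $qm+r$, sets the counter to $r'$, and runs $P$ exactly $m$ times.

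**Lemma 6.2.** *Let $w_1\preccurlyeq w_2\preccurlyeq\cdots$ be traces of a program, and let $x\in\mathbb N$. If infinitely many $w_i$ are balanced and infinitely many are feasible from $x$, then the sequence is eventually constant.*

*Proof.* We use induction on the program. The case $\mathsf{add}(q)$ is trivial. For $P+Q$, all $w_i$ belong to the same summand, because traces are non-empty and the alphabets are disjoint.

For $P;Q$, the $P$-parts and the $Q$-parts each form a chain. By induction, the $P$-part is eventually a fixed word. It is feasible from $x$ and leads to a fixed value $x'$. We apply induction to the $Q$-parts with $x'$.

For a loop, the numbers of $\ell$ and of $\rho$ are non-decreasing along the chain. In feasible traces, the number of $\ell$ is $m=(x-r)/q$, so it is eventually always $m$. The balanced traces then force the number of $\rho$ to be eventually $m$ as well.

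From that point on, every embedding maps the $j$-th $\rho$ to the $j$-th $\rho$. So for each $j\in[1,m]$, the factors $u_j$ form a chain. As for sequential composition, these chains become constant one after the other, starting from the counter value $r'$. ∎

**The reduction.** Let $P_0=\mathsf{add}(2)$ and $P_{j+1}=\mathsf{loop}(1,0,1,P_j)$. From each value $x$, the program $P_j$ has exactly one balanced feasible trace, and this trace ends with the value $A_j(x)$.

We encode the two counter values $i,j$ of the machine as $2^i3^j$. A transition that acts on the counter belonging to the prime $p$ becomes the following program.

| Operation | Program |
|---|---|
| increment | $\mathsf{loop}(1,0,0,\mathsf{add}(p))$ |
| decrement | $\mathsf{loop}(p,0,0,\mathsf{add}(1))$ |
| zero test | $\sum_{0<r<p}\mathsf{loop}(p,r,r,\mathsf{add}(p))$ |

Let $Q$ be the sum of the programs of all transitions and an idle step $\mathsf{add}(0)$. Consider the program
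$$\mathsf{add}(n)\,;\ P_n\,;\ \mathsf{loop}(1,0,1,Q).$$
Let $K$ be its set of balanced traces. Let $L$ consist of its traces that are feasible from $0$ and whose chosen transitions form a path from the initial to the final state.

A deterministic pushdown automaton accepts $K$ by matching each $\rho$ with an $\ell$. A deterministic one-counter automaton accepts $L$. Both can be constructed in polynomial time.

The intersection $K\cap L$ is non-empty exactly when the machine reaches its final state within $A_n(n)$ steps. In that case, $K$ and $L$ are inseparable. Conversely, if they are inseparable, Lemma 2.1 gives a zigzag. By Lemma 6.2, it is eventually constant, so $K\cap L\ne\emptyset$. This proves Theorem 3.6.

**Future work.** We have not settled the IUP for Petri net languages or for unsafe recursion schemes. By Theorem 3.2, this one problem determines whether Corollary 3.3 extends to them. It would also be interesting to know for which multiplicative BQOs the SUP suffices, and whether Theorem 3.4 has an analogue for trees.

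## References

1. P. A. Abdulla, A. Collomb-Annichini, A. Bouajjani, B. Jonsson. Using forward reachability analysis for verification of lossy channel systems. *Formal Methods Syst. Des.* 25, 2004.
2. A. Anand, S. Schmitz, L. Schütze, G. Zetzsche. Verifying unboundedness via amalgamation. LICS 2024.
3. A. Anand, G. Zetzsche. Priority downward closures. CONCUR 2023.
4. D. Barozzini, L. Clemente, T. Colcombet, P. Parys. Cost automata, safe schemes, and downward closures. ICALP 2020.
5. T. C. Brown. An interesting combinatorial method in the theory of locally finite semigroups. *Pacific J. Math.* 36, 1971.
6. L. Clemente, P. Parys, S. Salvati, I. Walukiewicz. The diagonal problem for higher-order recursion schemes is decidable. LICS 2016.
7. T. Colcombet. The theory of stabilisation monoids and regular cost functions. ICALP 2009. See also: Regular cost functions, Part I. *Log. Methods Comput. Sci.* 9(3), 2013.
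8. W. Czerwiński, W. Martens, T. Masopust. Efficient separability of regular languages by subsequences and suffixes. ICALP 2013.
9. W. Czerwiński, W. Martens, L. van Rooijen, M. Zeitoun, G. Zetzsche. A characterization for decidable separability by piecewise testable languages. *Discrete Math. Theor. Comput. Sci.* 19(4), 2017.
10. A. Ehrenfeucht, D. Haussler, G. Rozenberg. On regularity of context-free languages. *Theor. Comput. Sci.* 27, 1983.
11. D. Figueira, S. Figueira, S. Schmitz, Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. LICS 2011.
12. M. Ganardi, I. Sağlam, G. Zetzsche. Directed regular and context-free languages. STACS 2024.
13. J. Goubault-Larrecq, S. Schmitz. Deciding piecewise testable separability for regular tree languages. ICALP 2016.
14. C. Haase, S. Schmitz, Ph. Schnoebelen. The power of priority channel systems. *Log. Methods Comput. Sci.* 10(4), 2014.
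15. M. Hague, J. Kochems, C.-H. L. Ong. Unboundedness and downward closures of higher-order pushdown automata. POPL 2016.
16. T. Knapik, D. Niwiński, P. Urzyczyn. Higher-order pushdown trees are easy. FoSSaCS 2002.
17. H. Leung. On the topological structure of a finitely generated semigroup of matrices. *Semigroup Forum* 37, 1988.
18. R. Mandel, C. Mascle, G. Zetzsche. The complexity of downward closures of indexed languages. LICS 2026. arXiv:2601.19466.
19. C. St. J. A. Nash-Williams. On well-quasi-ordering infinite trees. *Proc. Cambridge Philos. Soc.* 61, 1965. See also: On better-quasi-ordering transfinite sequences. Ibid. 64, 1968.
20. T. Place, L. van Rooijen, M. Zeitoun. Separating regular languages by piecewise testable and unambiguous languages. MFCS 2013.
21. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8(1), 2016.
22. I. Simon. Factorization forests of finite height. *Theor. Comput. Sci.* 72, 1990.
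23. S. Toruńczyk. Languages of profinite words and the limitedness problem. ICALP 2012.
24. G. Zetzsche. An approach to computing downward closures. ICALP 2015.
25. G. Zetzsche. PTL-separability and closures for WQOs on words. arXiv, 2018. Conference version: Separability by piecewise testable languages and downward closures beyond subwords. LICS 2018.

## Appendix A. Proof of Lemma 3.1

Call $\tau(w)=(\tau_i(w))_i$ the *type* of $w$, and let $\nu(w)\in\mathbb N^{3k}$ collect the numbers $x_i,y_i,z_i$. The ordering $\sqsubseteq_k$ is pulled back from the product of a finite set and $\mathbb N^{3k}$, so it is a BQO.

The types of $u$ and $v$ determine the type of $uv$. Once they are fixed, $\nu(uv)$ is a monotone function of $\nu(u)$ and $\nu(v)$. For instance, if $\tau_i(uv)=2$, then $y_i(uv)$ is the minimum of those among $y_i(u)$, $y_i(v)$, and $z_i(u)+x_i(v)$ that count letters between two $b_i$. Hence $\sqsubseteq_k$ is multiplicative. The function $\operatorname{gap}$ is the minimum of the $y_i$ with $\tau_i=2$, so it is monotone.

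Now let $R$ be regular. Consider a type $\tau$ and a vector $\mathbf v\in(\mathbb N\cup\{\infty\})^{3k}$ whose $y_i$-entry is $0$ whenever $\tau_i<2$. The set
$$D(\tau,\mathbf v)=\{w\mid\tau(w)=\tau,\ \nu(w)\le\mathbf v\}$$
is downward closed and effectively regular. Call $(\tau,\mathbf v)$ *attained* if, for every $n$, some $w\in R$ of type $\tau$ has $\nu(w)\ge\min(\mathbf v,n)$ componentwise. In that case, $D(\tau,\mathbf v)\subseteq{\downarrow}R$. Decomposing downward closed subsets of $\mathbb N^{3k}$ into ideals shows that the sets of finitely many attained pairs cover $R$.

Attainment is an instance of the IUP for a regular language. The type and the finite entries of $\mathbf v$ impose regular conditions on $w$. For each infinite entry, a transducer uses its own pair of output letters $a,b$: it copies each block that the entry measures as a block of $a$'s, with $b$'s as delimiters. So attainment is decidable by Proposition 4.5. We enumerate attained pairs until their sets cover $R$. Their union is then ${\downarrow}R$. ∎

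## Appendix B. Proof of Proposition 3.5

**(a)** For $t\in\mathbb N\cup\{\infty\}$, let
$$L_t=\{a^{m_1}b\cdots a^{m_r}b\mid r\ge1,\ \min(r,m_1,\dots,m_r)\le t\}.$$
A Turing machine and a transducer $T$ together represent the language $TL_t$, where $t$ is the running time of the machine on empty input. These representations define a full trio. One fixed transducer turns the displayed minimum into the gap of its output. The minimum is unbounded on $L_t$ exactly when $t=\infty$, so the IUP is undecidable.

For the SUP, let $T$ have $q$ states and $k$ output letters, with each edge reading at most one letter. We must decide whether $TL_t$ has words with arbitrarily many occurrences of all $k$ letters. Simulate the machine for $q+k$ steps. If it halts, then $TL_t$ is a known regular language. Otherwise, we claim that the answer is the same as for the regular language $TL_\infty\supseteq TL_t$.

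Take a run on a word in $L_\infty\setminus L_t$ that outputs each letter at least $2n$ times. The word has more than $k$ blocks $a^{m_i}$. For each output letter, at most one block produces more than half of its occurrences. So some block produces at most half of the occurrences of each letter. Remove all cycles from the part of the run that reads this block. The block now has length less than $q\le t$, so the input lies in $L_t$. Each letter is still output at least $n$ times.

**(b)** Let $\Gamma$ have three letters, and let $\Sigma=\Gamma\cup\{a\}$ with $a\notin\Gamma$. The *skeleton* of a word is its projection to $\Gamma$. An *$n$-witness* is a factor
$$x_1a^{m_1}x_2\cdots a^{m_{n-1}}x_n$$
in which $x_1\cdots x_n\in\Gamma^n$ is square-free and all $m_i\ge n$. Any $n'$ consecutive $\Gamma$-letters of a witness span an $n'$-witness. Let $f(w)$ be the largest $n$ for which $w$ has an $n$-witness, or $0$ if there is none. Put $u\preceq v$ if $f(puq)\le f(pvq)$ for all words $p,q$. This ordering is multiplicative, and $f$ is monotone for it.

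*The ordering is a WQO.* Say that $v$ *stretches* $u$ if they have the same skeleton and each $a$-block of $v$ is at least as long as the corresponding block of $u$. For $N\ge1$, write $u\le_Nv$ in either of the following cases:

- both skeletons have length at most $N$, and $v$ stretches $u$;
- both skeletons are longer, the prefix of $v$ up to its $N$-th $\Gamma$-letter stretches that of $u$, and likewise for the suffixes starting at the $N$-th last $\Gamma$-letter.

By Dickson's lemma, $\le_N$ is a WQO. Suppose $u\le_Nv$, and consider an $n$-witness in $puq$ that does not lie inside $u$ and contains at most $N$ of the $\Gamma$-letters of $u$. Then $pvq$ has an $n$-witness too.

Consider an infinite sequence of words. If $f$ is constant on an infinite subsequence, let $N\ge1$ be at least this constant, and choose $u\le_Nv$ in the subsequence with $u$ earlier. Witnesses inside $u$ are matched because $f(u)=f(v)$. No witness contains more than $N$ of the $\Gamma$-letters of $u$, since $f(u)\le N$. Hence $u\preceq v$.

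Otherwise, $f$ tends to infinity along the sequence. From a $\le_1$-ascending subsequence, choose $u\le_1v$ with $u$ earlier and $f(v)\ge|u|$. Witnesses with $n\le|u|$ are matched inside $v$. A witness with $n>|u|$ does not lie inside $u$ and contains at most one $\Gamma$-letter of $u$. Again $u\preceq v$.

*The function is not regular.* Suppose $f\approx g$, where $g$ is monotone for a multiplicative BQO. To each term $t$ built from $\varepsilon$ and letters by products and $\omega$-powers, assign a language $W_t$ by
$$W_x=\{x\},\qquad W_{st}=W_sW_t,\qquad W_{t^\omega}=\{v^m\mid v\in W_t,\ m\ge1\}.$$
By induction and directedness of ideals, the ideal of this BQO denoted by $t$ is included in ${\downarrow}W_t$.

A square-free factor of $v^m$ meets at most three copies of $v$. By induction, the square-free factors of skeletons of words in $W_t$ therefore have bounded length. So $f$, and hence $g$, is bounded on each $W_t$. By Theorem 4.4(a), $g$ is bounded on every ideal, and thus on $\Sigma^*$. But $f$ is unbounded, since $\Gamma^*$ contains arbitrarily long square-free words by Thue's theorem. ∎

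## Appendix C. Proof of Lemma 5.2

Simon's theorem [22] gives a number $H$, depending only on $M$, such that every non-empty sequence over $M$ has a tree of height at most $H$ of the following form. It has only product nodes, and each of them is binary or has children that all carry the same idempotent. We call this a *Simon tree*.

We show by induction on $|Z|$ that every non-empty sequence over a two-sided monoid ideal $Z$ of $M$ has an $n$-exact tree of height at most $|Z|(H+2)$. Let $Z'$ be the two-sided ideal obtained from $Z$ by removing a maximal $\mathcal J$-class. If $e\in Z$ is idempotent and $e^\sharp\ne e$, then $e^\sharp=ee^\sharp e$ lies strictly $\mathcal J$-below $e$. Hence $e^\sharp\in Z'$.

Call a sequence a *drop* if it has an $n$-exact tree of height at most $H$ with value in $Z'$. Take a Simon tree over a sequence from $Z$, and declare its nodes with more than $n$ children sharp, from the bottom up. If no label has to change, the result is $n$-exact. Otherwise, the first change exhibits a factor that is a drop. So a non-empty sequence without such a factor has an $n$-exact tree of height at most $H$.

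Now choose a maximal set of non-overlapping drops in a given sequence. This writes it as $u_1v_1\cdots u_rv_ru_{r+1}$, where the $v_i$ are drops and the $u_i$ contain none. If $r=0$, we are done. Otherwise, each $u_iv_i$ has an $n$-exact tree of height at most $H+1$ with value in $Z'$. Apply the induction hypothesis to the sequence of these values. If $u_{r+1}$ is non-empty, attach its tree with one more binary node. The total height is at most $|Z'|(H+2)+H+2\le|Z|(H+2)$. ∎
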